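\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cov}{\operatorname{cov}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Ex}{\mathbb E}
\newcommand{\n}{\mathbf n}
\newcommand{\V}{\mathbf V}
\newcommand{\rest}{{\restriction}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
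\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}

\title{The covering number for closed null sets can be $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a model of $\fd=\non(\cN)<\cov(\cN)=\aleph_\omega$. In it, the covering number of the $\sigma$-ideal generated by the closed null sets has countable cofinality.
\end{abstract}

\maketitle

\section{Introduction}

We show that the least number of \emph{closed} null sets needed to cover the reals can be $\aleph_\omega$. Let $\cN$ and $\cM$ be the null and the meagre ideal on $2^\omega$, and let $\cE$ be the $\sigma$-ideal generated by the closed null sets. For each of these ideals,
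\[
\cov(\mathcal I)=\min\Big\{|\mathcal A|:\mathcal A\subseteq\mathcal I,\ \bigcup\mathcal A=2^\omega\Big\},\qquad
\non(\mathcal I)=\min\{|X|:X\notin\mathcal I\}.
\]
Miller \cite{Mi82} proved that $\cf(\cov(\cM))>\aleph_0$, and Fremlin asked about $\cov(\cN)$. Bartoszy\'nski \cite{Ba88} showed that its cofinality is uncountable when $\cov(\cN)\le\mathfrak b$ (see \cite[Ch.~5]{BJ95}). Shelah \cite{Sh00} settled Fremlin's problem by forcing $\cov(\cN)=\aleph_\omega$ together with $\mathrm{MA}_{\aleph_n}$. His method of finitely additive measures was developed by Kellner, Shelah and T\u{a}nasie \cite{KST19}, and by Cardona, Mej\'{\i}a and Uribe-Zapata \cite{CMU24}. The latter separated the left side of Cicho\'n's diagram with $\cov(\cN)$ of countable cofinality.

These models of $\cf(\cov(\cN))=\aleph_0$ come from finite support iterations and satisfy $\cov(\cN)\le\cov(\cM)\le\fd$. This leaves the problem for $\cE$ untouched. Every null set is covered by $\fd$ closed null sets, so
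\begin{equation}\label{covE}
\cov(\cN)\le\cov(\cE)\le\max\{\fd,\cov(\cN)\},
\end{equation}
and by a theorem of Miller, $\cov(\cE)\le\fd$ implies $\cf(\cov(\cE))>\aleph_0$. Both facts are in \cite[\S4]{BS92}. Thus $\cov(\cE)$ has countable cofinality exactly when $\cov(\cN)$ has countable cofinality and exceeds $\fd$. The consistency of this is listed as unsolved in \cite[\S1]{Me24}. We prove it.

\begin{theorem}\label{A}
For each $n<\omega$ it is consistent, relative to ZFC, that
\[
\fd=\non(\cN)=\aleph_{n+1}<\cov(\cN)=\cov(\cE)=\aleph_\omega
\]
and $\mathrm{MA}_{\aleph_n}(\sigma\text{-centered})$ holds.
\end{theorem}

Nothing in the proof is special to $\aleph_\omega$.

\begin{theorem}\label{B}
Let $\aleph_1\le\kappa\le\lambda\le\chi$ be cardinals, with $\kappa,\chi$ regular and $\chi^{<\kappa}=\chi$. Then some c.c.c.\ forcing notion forces
\[
\fp=\fd=\non(\cN)=\kappa,\qquad\cov(\cN)=\cov(\cE)=\lambda,\qquad2^{\aleph_0}=\chi .
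\]
\end{theorem}

Shelah's model has $\mathrm{MA}_{\aleph_n}$ for all c.c.c.\ forcing notions, whereas we obtain it for the $\sigma$-centered ones. We do not know whether full $\mathrm{MA}_{\aleph_1}$ is compatible with $\cov(\cE)=\aleph_\omega$.

From \cite{Sh00} we keep the plan of adding $\lambda$ generic null sets that cover, together with reals that are each random over a part of the model. The idea of keeping reals random over generics that are added after them appears in Brendle's shattered iterations \cite{Br}. Our measure-theoretic tool is Furstenberg's relatively independent square \cite{Fu77}, iterated as by Host and Kra \cite{HK05}. We combine it with the second moment computation familiar from planted random structures. The forcing is a c.c.c.\ complete subalgebra of a larger forcing, which is allowed to collapse cardinals.

\begin{notation}\label{not}
\begin{itemize}
\item $q\le p$ means that the condition $q$ is stronger than $p$.
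\item For a sequence $z=\langle z(k):k<\omega\rangle$ of clopen subsets of $2^\omega$, let
\[
N[z]=\{x\in2^\omega:(\exists^\infty k)\ (x\in z(k)\text{ and }\Leb(z(k))\le2^{-k})\}.
\]
These sets are null, and every null set is contained in one of them.
\item A \emph{variable} $u$ is an index with a countable set $S_u$ of possible values. For a set $U$ of variables, $X_U=\prod_{u\in U}S_u$ carries the product $\sigma$-algebra. Functions on $X_U$ are always measurable. A set or function \emph{depends on $W$} if it is measurable with respect to the coordinates in $W\cap U$. A \emph{cylinder} is a set that depends on finitely many variables.
\item Measures are probability measures unless the context shows otherwise. We write $\nu\rest W$ for the marginal on $W\cap U$ and $\Ex_\nu[f|W]$ for the corresponding conditional expectation. The total variation norm is $\|\cdot\|$, and $\nu\sim\nu'$ means $\nu\ll\nu'\ll\nu$.
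\item A measurable set, or a function into a Polish space, depends on countably many variables and has a Borel code. In generic extensions we reinterpret it by its code, and we reinterpret a measure by its finite-dimensional marginals. Coded sets keep their measure.
\end{itemize}
\end{notation}

\section{Preliminaries}

This section contains no forcing. Its aim is Claim \ref{plant}, which puts a given real into a small random clopen set while hardly disturbing finitely many prescribed independence relations.

\begin{definition}
For $W\subseteq U$, let $U*W$ consist of two copies of $U$ glued along $W$, with injections $j_0,j_1:U\to U*W$. For a function $f$ on $X_U$, let $f^0,f^1$ be its two copies on $X_{U*W}$. For a measure $\nu$ on $X_U$, its \emph{square over $W$} is the measure $\nu*W$ on $X_{U*W}$ with
\[
\int f^0g^1\,d(\nu*W)=\int\Ex_\nu[f|W]\,\Ex_\nu[g|W]\,d\nu
\]
for all bounded $f,g$. It exists by Kolmogorov's extension theorem, and its marginal on each copy of $U$ is $\nu$. If $W\not\subseteq U$, we use $W\cap U$.
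\end{definition}

\begin{fact}\label{sq}
\begin{enumerate}
\item $\|\nu*W-\nu'*W\|\le3\|\nu-\nu'\|$.
\item If $\nu=f\sigma$, then $\nu*W$ has density $f^0f^1/\Ex_\sigma[f|W]$ with respect to $\sigma*W$, where $0/0=0$. Hence $\nu\sim\sigma$ implies $\nu*W\sim\sigma*W$.
\item For measures on disjoint sets of variables, $(\nu\times\nu')*W=(\nu*W)\times(\nu'*W)$.
\item If $U$ is the directed union of sets $U_\xi$, then $(\nu\rest U_\xi)*W$ converges to $\nu*W$ on each cylinder.
\end{enumerate}
\end{fact}

\begin{proof}
(1) The norm can be computed on cylinders, so assume that $U\setminus W$ is finite. Let $k,k'$ be the conditional laws of $U\setminus W$ given $W$ under $\nu,\nu'$. Then $\nu*W=\nu\otimes k$ and $\nu'*W=\nu'\otimes k'$. We have $\|\nu\otimes k-\nu'\otimes k\|=\|\nu-\nu'\|$ and
\[
\|\nu'\otimes k-\nu'\otimes k'\|=\|(\nu'\rest W)\otimes k-\nu'\|\le\|\nu'\rest W-\nu\rest W\|+\|\nu-\nu'\|.
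\]
Part (2) follows from $\Ex_\nu[g|W]=\Ex_\sigma[fg|W]/\Ex_\sigma[f|W]$. Part (3) is immediate, and (4) is martingale convergence in $L^2$.
\end{proof}

For the rest of the section fix a set $E$ of variables and a lattice $\fA$ of subsets of $E$ with $\emptyset,E\in\fA$. Members of $\fA$ are called \emph{closed}. The letter $\mu$ denotes a measure on $X_{E'}$ for some $E'\subseteq E$.

\begin{definition}
A \emph{diagram} $D$ has a set $U_D$ of variables and a finite set $I_D$ of injections $E\to U_D$. A set $W\subseteq U_D$ is \emph{closed} if $\iota^{-1}[W]\in\fA$ for all $\iota\in I_D$. Diagrams, and measures $\mu^D$, are generated as follows.
\begin{enumerate}
\item[(a)] The trivial diagram $D_0$ is $(E,\{\mathrm{id}\})$, and $\mu^{D_0}=\mu$.
\item[(b)] If $W\subseteq U_D$ is closed, then $D*W$ is the diagram with variables $U_D*W$ and injections $j_\ell\circ\iota$, for $\ell<2$ and $\iota\in I_D$. We call $D$ its \emph{predecessor} and put $\mu^{D*W}=\mu^D*W$.
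\end{enumerate}
A diagram remembers how it was built. For $Z\in\fA$, the \emph{$Z$-faces} of $D$ are the sets $\iota[Z]$, $\iota\in I_D$.
\end{definition}

The following are clear by induction. Each $u\in U_D$ has the form $\iota(v)$ for exactly one $v\in E$; we call $u$ a \emph{copy} of $v$. The maps $j_\ell$ send closed sets to closed sets. So faces are closed, and so are the sets
\[
E_{\iota,\iota'}=\{v\in E:\iota(v)=\iota'(v)\}=\iota^{-1}[\iota'[E]].
\]
The measure $\mu^D$ lives on the copies of the variables in $E'$, and its marginal on each $\iota[E']$ is $\mu$. A function $f$ depending on $Z$ has a well-defined copy $f^F$ on each $Z$-face $F$.

\begin{definition}
1) A \emph{comparison} $K=(D,Y,D',Y')$ consists of two diagrams and closed sets $Y\subseteq U_D$, $Y'\subseteq U_{D'}$. The sets $Y,Y'$ are identified by a given bijection that sends copies of each $v$ to copies of $v$. Put $\nu=\mu^D\rest Y$ and $\nu'=\mu^{D'}\rest Y'$. We say that $\mu$ \emph{satisfies} $K$ if $\nu\ll\nu'$. For $L<\omega$ let
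\[
d_{K,L}(\mu)=\|(\nu-L\nu')^+\|=\sup\{\nu(B)-L\nu'(B):B\text{ a cylinder}\}.
\]
Thus $\mu$ satisfies $K$ if and only if $\inf_Ld_{K,L}(\mu)=0$.

2) $K$ \emph{respects} $Z\in\fA$ if the $Z$-faces of $D$ contained in $Y$ correspond exactly to the $Z$-faces of $D'$ contained in $Y'$.

3) For closed $Y,W\subseteq U_D$ let
\[
K(D,Y,W)=\big(D*W,\ j_0[Y]\cup j_1[Y],\ D*(Y\cap W),\ j_0[Y]\cup j_1[Y]\big),
\]
with the obvious identification. We call $\mu$ \emph{tame} if it satisfies all these comparisons.

4) For disjoint $A,R\in\fA$ let
\[
K(A,R)=\big(D_0,\ A\cup R,\ D_0*\emptyset,\ j_0[A]\cup j_1[R]\big).
\]
So $\mu$ satisfies $K(A,R)$ if and only if $\mu\rest(A\cup R)\ll(\mu\rest A)\times(\mu\rest R)$.
\end{definition}

\begin{fact}\label{comp}
\begin{enumerate}
\item $K(D,Y,W)$ respects every closed set.
\item $K(A,R)$ respects $Z$ if $Z\subseteq A$, or $Z\subseteq R$, or $Z\not\subseteq A\cup R$.
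\item Suppose that $\mu$ satisfies $K$. Then so does every measure equivalent to $\mu$, or to $\mu\times\pi$ where $\pi$ is a measure on $S_v$ and $v\in E\setminus E'$.
\end{enumerate}
\end{fact}

\begin{proof}
In (1), on both sides the faces in question are the $j_\ell[F]$, where $F\subseteq Y$ is a face of $D$. Part (2) is immediate, and (3) follows from Fact \ref{sq}(2),(3).
\end{proof}

\begin{definition}
Fix a measure $\nu$ on $X_U$. A \emph{partial real} is a function $y:X_U\to2^\omega\cup\{\bot\}$. Its domain is the event $[y\ne\bot]$. To \emph{remove} a set from $y$ is to change $y$ to $\bot$ on that set.

Let $\At(y,W)$ be the essential union of the events $[y=z]$, where $z:X_U\to2^\omega$ depends on $W$. We represent it as a union of countably many such events. We call $y$ \emph{diffuse over $W$} if $\At(y,W)$ is null. Relations between these sets are understood modulo null sets.
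\end{definition}

Removing $\At(y,W)$ from $y$ makes it diffuse over $W$. Moreover,
\begin{equation}\label{diff}
y\text{ is diffuse over }W\iff(\nu*W)[y^0=y^1\ne\bot]=0 .
\end{equation}
Indeed, both sides say that the conditional law of $y$ given $W$ almost surely has no atom in $2^\omega$. (Where it has atoms, the lexicographically first atom of largest mass is a measurable choice of $z$.) So diffuseness is unaffected by passing to an equivalent measure or by adding independent variables.

\begin{proposition}\label{meet}
Let $\mu$ be tame.
\begin{enumerate}
\item Let $Y,W\subseteq U_D$ be closed. With respect to $\mu^D$, a partial real that depends on $Y$ and is diffuse over $Y\cap W$ is diffuse over $W$.
\item With respect to $\mu$, we have $\At(x,A)\cap\At(x,A')=\At(x,A\cap A')$ for every partial real $x$ and all $A,A'\in\fA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The event in \eqref{diff} depends on $j_0[Y]\cup j_1[Y]$, so $K(D,Y,W)$ applies to it.

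(2) Let $z$ depend on $A$ and $z'$ on $A'$. Remove $\At(z,A\cap A')$ from $z$. The result depends on $A$ and is diffuse over $A\cap A'$, hence over $A'$. So $[z=z']\subseteq\At(z,A\cap A')$, and therefore $[x=z=z']\subseteq\At(x,A\cap A')$. The other inclusion is trivial.
\end{proof}

Let $\cL\subseteq\fA$ be a finite lattice with $E\in\cL$, and let $Y\in\cL$. Call a partial real \emph{$(Y,\cL)$-pure} if it depends on $Y$ and is diffuse over every $Y'\in\cL$ with $Y'\subsetneq Y$.

\begin{proposition}\label{pure}
Let $\mu$ be tame, $x$ a partial real and $\cL$ as above. There are countably many pairs $(Y_n,y_n)$ such that:
\begin{enumerate}
\item[(a)] $Y_n\in\cL$ and $y_n$ is $(Y_n,\cL)$-pure;
\item[(b)] $\dom x\subseteq\bigcup_n[x=y_n]$;
\item[(c)] if $A,A^+\in\cL$, $\At(x,A)=\At(x,A^+)$ and $Y_n\subseteq A^+$, then $Y_n\subseteq A$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $Y\in\cL$ let $B_Y=\At(x,Y)\setminus\bigcup_{Y'}\At(x,Y')$, where $Y'$ ranges over the proper subsets of $Y$ in $\cL$. These sets cover $\At(x,E)=\dom x$.

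Cover each non-null $B_Y$ by countably many events $[x=z]$ with $z$ depending on $Y$. For each such $z$, obtain $y$ by removing $\bigcup_{Y'}\At(z,Y')$ from $z$. Then $y$ is $(Y,\cL)$-pure, and $y=x$ on $B_Y\cap[x=z]$. The pairs $(Y,y)$ satisfy (a) and (b).

For (c), if $Y\subseteq A^+$, then
\[
B_Y\subseteq\At(x,Y)\cap\At(x,A^+)=\At(x,Y)\cap\At(x,A)=\At(x,Y\cap A).
\]
As $B_Y$ is not null, $Y\cap A=Y$.
\end{proof}

\begin{definition}\label{err}
Let $v\in E\setminus E'$, and let $\mu'$ be a measure on $X_{E'\cup\{v\}}$ with marginal $\mu$. The \emph{errors} of this extension are
\[
e_D(\mu')=\big\|(\mu')^D\rest(\text{copies of }E')-\mu^D\big\|,\qquad
e_{K,L}(\mu')=|d_{K,L}(\mu')-d_{K,L}(\mu)|.
\]
By Fact \ref{sq}(1), each is a Lipschitz function of $\mu'$ in total variation.

Let $\cX$ be a finite set of these error functions. Let $\cD(\cX)$ be the least set of diagrams that is closed under predecessors, contains $D$ whenever $e_D\in\cX$, and contains $D*Y$ and $D'*Y'$ whenever $e_{K,L}\in\cX$ with $K=(D,Y,D',Y')$. This set is finite. We say that $\cX$ \emph{respects} $Z$ if all comparisons occurring in $\cX$ do.
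\end{definition}

\begin{proposition}\label{moment}
Let $v\in Z\in\fA$ with $v\notin E'$, and let $\cX$ respect $Z$. For $m<\omega$, let $\rho_m$ be a measure on $S_v$, and let $\psi_m\ge0$ be a function on $X_{E'\cup\{v\}}$ that depends on $Z$ and satisfies $\int\psi_m(x,s)\,d\rho_m(s)=1$ for all $x$. Assume that the $\psi_m$ are uniformly bounded, and that
\begin{enumerate}
\item[$(\circledast)$] for every $D\in\cD(\cX)$ and every set $\mathcal G$ of $Z$-faces of $D$, the integral of $\prod_{F\in\mathcal G}\psi_m^F$ over the copies of $v$, taken independent with law $\rho_m$, tends to $1$ at $\mu^D$-almost every point.
\end{enumerate}
Then $\mu_m=\psi_m\cdot(\mu\times\rho_m)$ satisfies $e(\mu_m)\to0$ for every $e\in\cX$.
\end{proposition}

\begin{proof}
All limits are for $m\to\infty$, and we often suppress $m$. Put $\sigma^D=(\mu\times\rho_m)^D$. By Fact \ref{sq}(3), this is the product of $\mu^D$ with one factor $\rho_m$ for each copy of $v$. Let $\Psi_D$ be the product of $\psi_m^F$ over all $Z$-faces $F$ of $D$.

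Suppose that $D*W\in\cD(\cX)$. Write $\Psi_D=\Psi_W\Theta$, where $\Psi_W$ collects the faces contained in $W$, and put $\theta=\Ex_{\sigma^D}[\Theta|W]$. The faces of $D*W$ are one copy of each face contained in $W$ and two copies of each other face, and these are all distinct. Hence $\Psi_{D*W}=\Psi_W\Theta^0\Theta^1$. By $(\circledast)$ and bounded convergence,
\[
\int\theta\,d\sigma^D=\int\Theta\,d\sigma^D\to1,\qquad
\int\theta^2\,d\sigma^D=\int\Theta^0\Theta^1\,d\sigma^{D*W}\to1 .
\]
Therefore
\begin{equation}\label{theta}
\int(\theta-1)^2\,d\sigma^D\to0 .
\end{equation}

We now prove, by induction on $D\in\cD(\cX)$, that
\begin{equation}\label{ideal}
\|\mu_m^D-\Psi_D\,\sigma^D\|\to0 .
\end{equation}
For $D_0$ the two measures are equal. To pass from $D$ to $D*W$, note that $b=\int\Psi_D\,d\sigma^D\to1$. By Fact \ref{sq}(1), the distance from $\mu_m^{D*W}$ to $(b^{-1}\Psi_D\sigma^D)*W$ tends to $0$. By Fact \ref{sq}(2), the latter measure has density $b^{-1}\Psi_{D*W}/\theta$ with respect to $\sigma^{D*W}$. Finally,
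\[
\int\big|\Psi_{D*W}/\theta-\Psi_{D*W}\big|\,d\sigma^{D*W}=\int\Psi_W\,\theta\,|1-\theta|\,d\sigma^D\to0
\]
by \eqref{theta} and uniform boundedness. This proves \eqref{ideal}.

Integrating out the copies of $v$ in \eqref{ideal} and using $(\circledast)$ gives $e_D(\mu_m)\to0$.

Let $e_{K,L}\in\cX$, where $K=(D,Y,D',Y')$. Put $\nu=\mu^D\rest Y$ and $\nu'=\mu^{D'}\rest Y'$, and let $n$ be the number of copies of $v$ in $Y$. Since $K$ respects $Z$, we have $\Psi_Y=\Psi_{Y'}$. Apply \eqref{ideal}, and apply \eqref{theta} to $D*Y$ and $D'*Y'$. This gives
\[
\|\mu_m^D\rest Y-\Psi_Y\cdot(\nu\times\rho_m^n)\|\to0,\qquad
\|\mu_m^{D'}\rest Y'-\Psi_Y\cdot(\nu'\times\rho_m^n)\|\to0 .
\]
Consequently
\[
d_{K,L}(\mu_m)-\int\Psi_Y\,d\big((\nu-L\nu')^+\times\rho_m^n\big)\to0 .
\]
As $(\nu-L\nu')^+\le\nu$, condition $(\circledast)$ shows that the last integral tends to $\|(\nu-L\nu')^+\|=d_{K,L}(\mu)$.
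\end{proof}

\begin{claim}\label{local}
Suppose that $Z$ is the least closed set containing $v$. Let $\mu'=\psi\cdot(\mu\times\rho)$ be an extension of $\mu$, where $\psi$ is bounded, depends on $Z$, and satisfies $\int\psi(x,s)\,d\rho(s)=1$ for all $x$. Then $e_D(\mu')=0$ for all $D$, and $e_{K,L}(\mu')=0$ whenever $K$ has the form $K(D,Y,W)$ or $K(A,R)$.
\end{claim}

\begin{proof}
By Fact \ref{comp} and the minimality of $Z$, these comparisons respect $Z$. If $\iota(v)=\iota'(v)$, then $Z\subseteq E_{\iota,\iota'}$. So distinct $Z$-faces contain distinct copies of $v$, and the integrals in $(\circledast)$ equal $1$. Apply Proposition \ref{moment} to a constant sequence.
\end{proof}

\begin{claim}\label{plant}
Assume:
\begin{enumerate}
\item[(a)] $\mu$ is tame, $v\notin E'$, $\{v\}\in\fA$, and $S_v$ is the set of clopen subsets of $2^\omega$;
\item[(b)] $\cL$ contains $E_{\iota,\iota'}$ for all $D\in\cD(\cX)$ and $\iota,\iota'\in I_D$;
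\item[(c)] $y$ is $(Y,\cL)$-pure, $\cX$ respects $Y\cup\{v\}$, and $0<\delta<1$.
\end{enumerate}
Extend $\mu$ to $\mu_m$ by giving $v$ the following random value $C$. It is a union of basic clopen sets $[s]$ with $s\in2^m$. Each of them is included independently with probability $\delta$, except that $[y\rest m]$ is always included when $y\ne\bot$. Then $e(\mu_m)\to0$ for all $e\in\cX$, and $\mu_m[\Leb(C)>2\delta]\to0$.
\end{claim}

\begin{proof}
Let $\rho_m$ be the law of $C$ without the exception. Then $\mu_m=\psi_m\cdot(\mu\times\rho_m)$, where $\psi_m=1$ if $y=\bot$, and otherwise $\psi_m$ is $\delta^{-1}$ times the indicator of $[y\rest m]\subseteq C$. We check $(\circledast)$ for $Z=Y\cup\{v\}$.

Let $F=\iota[Z]$ and $F'=\iota'[Z]$ be distinct faces with $\iota(v)=\iota'(v)$. Then $Y\cap E_{\iota,\iota'}$ belongs to $\cL$ and is a proper subset of $Y$. By purity, $y^F$ is diffuse over $\iota[Y\cap E_{\iota,\iota'}]=\iota[Y]\cap\iota'[Y]$. By Proposition \ref{meet}(1), it is diffuse over $\iota'[Y]$. So almost everywhere $y^F\ne y^{F'}$ if both are defined.

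Thus at almost every point, for all large $m$, the nontrivial factors $\psi_m^F$ concern different basic clopen sets or different copies of $v$. They are then independent and have mean $1$. This gives $(\circledast)$, and Proposition \ref{moment} applies. The last assertion is the weak law of large numbers.
\end{proof}

\section{The iteration}

We want to add reals $r_\beta$, each random over a large part of the model. We also want null sets and dominating reals, arranged in $\kappa$ levels, such that each level takes care of all reals computed from the lower levels. The difficulty is that $r_\beta$ must stay random over objects from all higher levels.

We therefore do not force these objects directly. We force their joint distribution $\mu$, one conditional probability table at a time, keeping the errors of Definition \ref{err} summable. In the next section we take a $\mu$-random point $G$ and discard $\mu$. The final model is $\V[G]$.

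\begin{hypothesis}\label{hyp}
In the ground model $\V$, the cardinals $\kappa,\lambda,\chi$ are as in Theorem \ref{B}, and $c:\chi\to\lambda$ takes each value unboundedly often.
\end{hypothesis}

\begin{definition}\label{vars}
1) The variables come in \emph{blocks}. A block is an $\omega$-sequence of variables and has a \emph{level} $i<\kappa$. Let $E_i$ be the set of variables of level less than $i$. By recursion on the level we introduce the following blocks:
\begin{enumerate}
\item[(a)] $r_\beta$ for $\beta<\chi$, with values in $\{0,1\}$, of level $\beta$ if $\beta<\kappa$ and of level $0$ otherwise;
\item[(b)] $C_{\alpha,i}$ for $\alpha<\lambda$, of level $i$, whose values are the clopen subsets of $2^\omega$;
\item[(c)] $h_i$, of level $i$, with values in $\omega$;
\item[(d)] $g_{\Phi,i}$, of level $i$, with values in $\omega$, for each set $\Phi$ of fewer than $\kappa$ functions $X_{E_i}\to\mathcal P(\omega)$.
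\end{enumerate}
We use the same symbols for the corresponding coordinate functions. The set $E$ of all variables has size $\chi$, because $\chi^{<\kappa}=\chi$. Well-order $E$ so that levels do not decrease and each block is an interval in its natural order. We identify $E$, and each $E_i$, with an ordinal.

2) In cases (a)--(c) let $\cl(v)=\{v\}$. In case (d), fix a set $U_\Phi\subseteq E_i$ of size less than $\kappa$ on which all members of $\Phi$ depend, and let
\[
\cl(v)=\{v\}\cup\bigcup_{u\in U_\Phi}\cl(u).
\]
By induction, $|\cl(v)|<\kappa$. Let $\fA$ consist of the sets $A\subseteq E$ in $\V$ such that $\cl(v)\subseteq A$ for all $v\in A$. Then $\cl(v)$ is the least closed set containing $v$, and initial segments of $E$ are closed.

3) Let $R_\beta$ be the set of variables of the block $r_\beta$. Let $A_\beta$ be the set of $v$ such that $\cl(v)$ meets no $R_\gamma$ with $\gamma\ge\beta$ and no block $C_{c(\beta),i}$ with $i<\kappa$. Put $A_\beta^+=A_\beta\cup R_\beta$. These sets are closed, and
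\begin{equation}\label{Abeta}
\beta<\gamma\implies A_\beta^+\cap A_\gamma^+\subseteq A_\gamma .
\end{equation}

4) $\cK$ is the set of all comparisons $K(D,Y,W)$ and $K(A_\beta,R_\beta)$.
\end{definition}

The lattice $\fA$ stays the same in generic extensions. Hence so do the diagrams and the set $\cK$.

\begin{definition}
Fix a measure $\pi_v$ of full support on each $S_v$, uniform when $S_v=\{0,1\}$. The set $\cT_v\in\V$ of \emph{tables} at $v$ is defined as follows.
\begin{enumerate}
\item[(a)] In a $C$-block or a $g$-block, a table is a function $t(x,s)$ of the value $s$ of $v$ and the values $x$ of finitely many earlier variables, its \emph{parents}. We require $0<\inf t\le\sup t<\infty$ and $\int t(x,s)\,d\pi_v(s)=1$ for all $x$. In a $g$-block the parents must lie in $\cl(v)$.
\item[(b)] In an $r$-block, the only table is the constant function $\mathbf 1$.
\item[(c)] In an $h$-block, a table is a natural number.
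\end{enumerate}
A \emph{network} on $\zeta\le E$ is a member $\n$ of $\prod_{v<\zeta}\cT_v$, possibly in a generic extension. It determines a measure $\mu_\n$ on $X_\zeta$ in the usual way for Bayesian networks. Given the earlier variables, $v$ has law $\n(v)(x,\cdot)\pi_v$ in cases (a) and (b), and has the constant value $\n(v)$ in case (c).
\end{definition}

Every finite set of variables is contained in a finite set closed under parents. So this prescription gives consistent finite-dimensional marginals.

\begin{fact}\label{net}
\begin{enumerate}
\item Suppose that $\n,\n'$ differ only on a finite set $J$ disjoint from the $h$-blocks. Then $\mu_{\n'}$ has density $\prod_{v\in J}\n'(v)/\n(v)$ with respect to $\mu_\n$. In particular $\mu_{\n'}\sim\mu_\n$.
\item Let $v$ lie in a $C$-block or a $g$-block. Let $k$ be a probability kernel from the earlier variables to $S_v$, possibly in an extension of $\V$. In the case of a $g$-block, assume that $k$ depends on $\cl(v)$. Given $\eta>0$ and finitely many measures $\nu$ on the earlier variables, there is $t\in\cT_v$ with
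\[
\int\|k(x)-t(x,\cdot)\pi_v\|\,d\nu(x)<\eta
\]
for each of them.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Compare the marginals on finite sets that contain $J$ and are closed under parents for both networks.

(2) Use the average of the given measures. Approximate $k$ in mean by a kernel whose values are finitely supported rational measures, and which is constant on each piece of a finite partition. The pieces can be taken to be finite Boolean combinations of events $[x(u)=s]$, for permitted parents $u$. Then mix this kernel with a small rational multiple of $\pi_v$. The result is given by a table in $\V$.
\end{proof}

\begin{definition}\label{rules}
1) A \emph{cost function} $\varphi$ assigns a number $\varphi(v,\n)\in[0,\infty)$ to a variable $v$ and a network $\n$ defined at $v$. It is computed from $\mu'=\mu_{\n\rest(v+1)}$, viewed as an extension of $\mu_{\n\rest v}$. We use the following four kinds.
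\begin{enumerate}
\item[(i)] For each diagram $D$, the cost $e_D(\mu')$.
\item[(ii)] For each $K\in\cK$ and $L<\omega$, the cost $e_{K,L}(\mu')$.
\item[(iii)] For each block $h_i$ and each $f:X_{E_i}\to\omega^\omega$ in $\V$, the cost that equals $\mu'[f(k)>h_i(k)]$ at $v=h_i(k)$, and $0$ outside this block.
\item[(iv)] For each block $g=g_{\Phi,i}$ and each $f\in\Phi$, the following cost. If every finite intersection of members of $\Phi$ is $\mu'$-almost surely infinite, the cost at $v=g(k)$ is $\mu'[g(k)\notin f\setminus k]$. In all other cases the cost is $0$.
\end{enumerate}
A cost function of kind (iii) or (iv) is \emph{attached} to its block.

2) A \emph{twist} is a sequence $\tau=\langle\tau_v:v\in E\rangle\in\V$ of permutations of the sets $\cT_v$ such that $\supp\tau=\{v:\tau_v\ne\mathrm{id}\}$ is finite and disjoint from the $h$-blocks. Twists act coordinatewise on networks and on their finite parts. The twist $\tau\rest\xi$ agrees with $\tau$ below $\xi$ and is trivial elsewhere.

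3) A \emph{rule} is a pair $(\varphi,\tau)$ of a cost function and a twist. Its cost at $v$, for the network $\n$, is $\varphi(v,\tau\n)$.
\end{definition}

By Fact \ref{sq}(4), the values of $\nu*W$ on cylinders are limits of expressions in the finite-dimensional marginals of $\nu$. Hence the measures $\mu^D$, the numbers $d_{K,L}(\mu)$ and all costs are absolute between the models we consider. By \eqref{diff}, so is diffuseness.

\begin{fact}\label{cheap}
Let $\n$ be a network on $v$, and let $w$ be a finite set of rules whose twists are trivial at $v$.
\begin{enumerate}
\item Rules in $w$ of kinds (i) and (ii) give cost $0$ to the table $\mathbf 1$. If $v$ is in an $h$-block or a $g$-block, they give cost $0$ to every table at $v$.
\item For every $\eta>0$, some table at $v$ costs less than $\eta$ for all rules in $w$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) is Claim \ref{local}. For an $h$-block, take $\psi=1$ and let $\rho$ be a point mass.

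(2) In an $r$-block or a $C$-block use $\mathbf 1$. In an $h$-block use a large number. Let $v=g_{\Phi,i}(k)$. By Fact \ref{net}(1), the proviso in (iv) does not depend on the twist. If it fails, use $\mathbf 1$. If it holds, let $\Phi_0$ be the finite set of members of $\Phi$ mentioned in $w$. Apply Fact \ref{net}(2) to the point mass at the least element $\ge k$ of $\bigcap_{f\in\Phi_0}f$, taken to be $0$ where there is none.
\end{proof}

\begin{discussion}
A condition will fix finitely many tables and promise that, for finitely many rules, the total cost of all other tables is small. Twists are included to make the forcing symmetric under changes of the tables already fixed. This symmetry will give the chain condition in Lemma \ref{ccc}.
\end{discussion}

\begin{definition}\label{Q}
By recursion on $\zeta\le E$ we define a forcing notion $Q_\zeta$. A condition is a triple $p=(a^p,w^p,\eps^p)$ such that:
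\begin{enumerate}
\item[(a)] $a^p$ is a finite partial function on $\zeta$ with $a^p(v)\in\cT_v$;
\item[(b)] $w^p$ is a finite set of rules $(\varphi,\tau)$ with $\supp\tau\subseteq\dom a^p$;
\item[(c)] $\eps^p$ is a positive rational.
\end{enumerate}
For $\xi\le\zeta$ let
\[
p\rest\xi=\big(a^p\rest\xi,\ \{(\varphi,\tau\rest\xi):(\varphi,\tau)\in w^p\},\ \eps^p\big)\in Q_\xi .
\]
The \emph{generic network} is the union of the $a^p$ over the generic filter.

We put $q\le p$ if $a^q\supseteq a^p$, $w^q\supseteq w^p$, and there are rationals $\eps_v\ge0$, for $v\in\dom a^q\setminus\dom a^p$, such that:
\begin{enumerate}
\item[(d)] $\eps^q+\sum_v\eps_v\le\eps^p$;
\item[(e)] for each such $v$, the condition $q\rest v$ forces in $Q_v$ that the table $a^q(v)$, appended to the generic network on $v$, costs at most $\eps_v$ for every rule in $w^p$.
\end{enumerate}
\end{definition}

Clause (e) makes sense by part (3) of the next fact, which is proved along with the recursion.

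\begin{fact}\label{basic}
\begin{enumerate}
\item The order of $Q_\zeta$ is transitive, and $p\mapsto p\rest\xi$ is a projection onto $Q_\xi$. So a generic $H\subseteq Q_\zeta$ induces a generic $H_\xi\subseteq Q_\xi$.
\item Let $p\in Q_\zeta$, and let $v,\dots,v+N-1$ lie in $\zeta\setminus\dom a^p$. Suppose that $q\le(a^p,w^p,\eps^p/2)\rest v$ forces that the tables $t_0,\dots,t_{N-1}$, appended in this order, each cost at most $\eps^p/(2N)$ for every rule in $w^p$. Then there is $p'\le p$ with $p'\rest v=q$ and $a^{p'}(v+n)=t_n$ for $n<N$.
\item The generic network is defined on all of $\zeta$.
\item If $p\in H$, then for each rule in $w^p$ the sum of its costs over $\zeta\setminus\dom a^p$ is at most $\eps^p$. Every cost function has a finite sum along the generic network.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Restriction preserves the order. Transitivity follows from this by adding the two instances of (d). If $q\le p\rest\xi$, then $(a^q\cup a^p,w^q\cup w^p,\eps^q)$ extends $p$ and restricts to $q$.

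(2) Add the tables $t_n$ to the condition just displayed, with $\xi=v$. The new variables below $v$, together with $\eps^q$, use at most $\eps^p/2$. The $N$ further tables use at most $\eps^p/2$. Clause (e) holds for them by (1) and absoluteness.

(3) Use Fact \ref{cheap}(2) and part (2) with $N=1$.

(4) Each finite subset of $\zeta$ is contained in $\dom a^q$ for some $q\le p$ in $H$. So the first assertion follows from (d) and (e). The second follows because any rule $(\varphi,\mathrm{id})$ can be added to any condition.
\end{proof}

From now on $\n$ is the generic network and $\mu_\xi=\mu_{\n\rest\xi}$.

\begin{lemma}\label{tame}
For every $\zeta\le E$, the forcing $Q_\zeta$ forces that $\mu_\zeta$ satisfies every comparison in $\cK$. In particular, $\mu_\zeta$ is tame.
\end{lemma}

\begin{proof}
Here $\mu_\zeta^D\rest\xi$ denotes the marginal on the copies of the variables below $\xi$. Working in a generic extension, we first prove by induction on $\zeta$ that, for all $D$ and all $\xi\le\zeta$,
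\begin{equation}\label{tel}
\|\mu_\zeta^D\rest\xi-\mu_\xi^D\|\le\sum_{\xi\le v<\zeta}e_D(\mu_{v+1}),
\end{equation}
and that for limit $\zeta$,
\begin{equation}\label{conv}
\mu_\xi^D\to\mu_\zeta^D\text{ on each cylinder, as }\xi\to\zeta .
\end{equation}
Successor steps follow from the triangle inequality.

At a limit $\zeta$ we use a second induction, on $D$. The trivial diagram is clear. Assume \eqref{tel} for $D$. Its right side tends to $0$ as $\xi\to\zeta$, by Fact \ref{basic}(4). So Fact \ref{sq}(1) gives
\[
\|(\mu_\zeta^D\rest\xi)*W-\mu_\xi^{D*W}\|\to0 .
\]
Together with Fact \ref{sq}(4), this proves \eqref{conv} for $D*W$. Norms are suprema over cylinders, so \eqref{tel} for $D*W$ at $\zeta$ now follows from its instances below $\zeta$.

By \eqref{conv}, we have $d_{K,L}(\mu_\zeta)\le\liminf_{\xi\to\zeta}d_{K,L}(\mu_\xi)$ for limit $\zeta$. Another induction gives, for all $\xi\le\zeta$,
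\begin{equation}\label{dtel}
d_{K,L}(\mu_\zeta)\le d_{K,L}(\mu_\xi)+\sum_{\xi\le v<\zeta}e_{K,L}(\mu_{v+1}).
\end{equation}

We now prove the lemma by induction on $\zeta$. The case $\zeta=0$ is trivial, and successor steps follow from Fact \ref{comp}(3).

Let $\zeta$ be a limit, $K\in\cK$, $p\in Q_\zeta$, and let $\eta>0$ be rational. Choose $\xi<\zeta$ with $p\in Q_\xi$. By the induction hypothesis there are $q\le p$ in $Q_\xi$ and $L<\omega$ such that $q$ forces $d_{K,L}(\mu_\xi)<\eta$. The condition
\[
\big(a^q,\ w^q\cup\{(e_{K,L},\mathrm{id})\},\ \min\{\eps^q,\eta\}\big)\in Q_\zeta
\]
extends $q$ and fixes no table at or above $\xi$. By \eqref{dtel} and Fact \ref{basic}(4), it forces $d_{K,L}(\mu_\zeta)<2\eta$. Hence $\inf_Ld_{K,L}(\mu_\zeta)=0$ is forced.
\end{proof}

\section{Completion of the proof of Theorem \ref{A}}

Let $Q=Q_E$. Let $H\subseteq Q$ be generic over $\V$, and put $\mu=\mu_E$. We first show that the null sets of level $i$ cover the reals computed from the lower levels.

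\begin{lemma}\label{cover}
Let $i<\kappa$, and let $f:X_{E_i}\to2^\omega$ be in $\V$. In $\V[H]$ there is a countable $I\subseteq\lambda$ such that, $\mu$-almost surely, $f\in\bigcup_{\alpha\in I}N[C_{\alpha,i}]$.
\end{lemma}

\begin{proof}
Put $\xi=E_i$. Work first in $\V[H_\xi]$, with the tame measure $\mu_\xi$. For $\beta<\chi$ let
\[
B_\beta=\At(f,A_\beta^+)\setminus\At(f,A_\beta).
\]
If $\beta<\gamma$, then by Proposition \ref{meet}(2) and \eqref{Abeta},
\[
\At(f,A_\beta^+)\cap\At(f,A_\gamma^+)\subseteq\At(f,A_\gamma).
\]
So the $B_\beta$ are pairwise disjoint modulo null sets, and only countably many are non-null.

For $\alpha<\lambda$, obtain $f_\alpha$ from $f$ by removing all non-null $B_\beta$ with $c(\beta)\ne\alpha$. Let $I=\{0\}\cup\{c(\beta):B_\beta\text{ is non-null}\}$. The domains of the $f_\alpha$, $\alpha\in I$, cover almost everything, and
\begin{equation}\label{safe}
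c(\beta)\ne\alpha\implies\At(f_\alpha,A_\beta^+)=\At(f_\alpha,A_\beta).
\end{equation}

This remains true in $\V[H_v]$ with respect to $\mu_v$, for every $v\ge\xi$. To see this, let $A\in\fA$, and remove from $f_\alpha$ the set $\At(f_\alpha,A)$ as computed at stage $\xi$. The result depends on the closed set $\xi$ and is diffuse over $A\cap\xi$. By absoluteness and Proposition \ref{meet}(1), it is diffuse over $A$ at stage $v$. So $\At(f_\alpha,A)$ does not change.

Back in $\V$, fix names for the $f_\alpha$. Fix also $\alpha<\lambda$, $k_0<\omega$ and a rational $\eta>0$, and write $C=C_{\alpha,i}$. It suffices to show that densely many conditions force
\begin{equation}\label{goal}
\mu\Big(\dom f_\alpha\setminus\bigcup_{k\ge k_0}\big[f\in C(k)\text{ and }\Leb(C(k))\le2^{-k}\big]\Big)<\eta .
\end{equation}

Let $p\in Q$. Choose $k\ge k_0$ such that no variable $C(k')$ with $k'\ge k$ lies in $\dom a^p$, and let $v$ be the variable $C(k)$. Let $\cX$ be the set of error functions occurring in $w^p$. Choose a finite lattice $\cL\subseteq\fA$ that contains $E$, satisfies Claim \ref{plant}(b), and contains $A_\beta$ and $A_\beta^+$ whenever $K(A_\beta,R_\beta)$ occurs in $\cX$.

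Work in $\V[H_v]$, for a generic $H_v$ containing $(a^p,w^p,\eps^p/2)\rest v$. Apply Proposition \ref{pure} to $f_\alpha$ and $\mu_v$. Keep finitely many of the pairs, say $(Y_n,y_n)$ for $n<N$, such that the events $[f_\alpha=y_n]$ cover $\dom f_\alpha$ up to measure less than $\eta/2$.

We claim that $\cX$ respects $Y_n\cup\{v+n\}$. By Fact \ref{comp}, only the comparisons $K(A_\beta,R_\beta)$ need attention. If $c(\beta)=\alpha$, then $v+n\notin A_\beta^+$. If $c(\beta)\ne\alpha$, then $v+n\in A_\beta$, and $Y_n\subseteq A_\beta^+$ implies $Y_n\subseteq A_\beta$ by \eqref{safe} and Proposition \ref{pure}(c). In both cases Fact \ref{comp}(2) applies.

Now choose tables $t_n\in\cT_{v+n}$ for $n<N$, one after another. At step $n$, consider the measure given by the network constructed so far, and its versions under the twists in $w^p$. These finitely many measures are all equivalent to $\mu_v\times\prod_{l<n}\pi_{v+l}$. So they are tame, and $y_n$ is $(Y_n,\cL)$-pure for each of them.

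Apply Claim \ref{plant} to each of these measures, with $y=y_n$, $\delta=2^{-(k+n+1)}$ and one sufficiently large $m$. The kernel described there is the same for all of them. Approximate it by a table, using Fact \ref{net}(2). Since errors are Lipschitz, we obtain $t_n$ such that:
\begin{enumerate}
\item[(a)] $t_n$ costs less than $\eps^p/(2N)$ for every rule in $w^p$ (rules of kinds (iii) and (iv) give cost $0$ here);
\item[(b)] with probability greater than $1-\eta/(2N)$, either $y_n=\bot$, or $y_n\in C(k+n)$ and $\Leb(C(k+n))\le2^{-(k+n)}$.
\end{enumerate}
By (b), every network that extends $\n\rest v$ by these tables satisfies \eqref{goal}.

The tables lie in $\V$. Choose $q\in H_v$ below $(a^p,w^p,\eps^p/2)\rest v$ that forces (a) and the estimates just obtained. Fact \ref{basic}(2) gives $p'\le p$ forcing \eqref{goal}. (If $N=0$, Fact \ref{basic}(1) suffices.)
\end{proof}

\begin{definition}
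Let $\mathbb A$ be the Boolean completion of $Q$ followed by the measure algebra of $\mu$. It adds a point $G\in X_E$ that is $\mu$-random over $\V[H]$. In $\V$ let
\[
P=\{[\![G\in B]\!]:B\subseteq X_E\text{ is measurable}\}.
\]
This is a $\sigma$-subalgebra of $\mathbb A$. Note that $[\![G\in B]\!]=0$ if and only if $Q$ forces $\mu(B)=0$.
\end{definition}

Call $p\in Q$ \emph{plain} if $a^p(v)=\mathbf 1$ for all $v\in\dom a^p$ outside the $h$-blocks.

\begin{claim}\label{plain}
If $B\in\V$ and $[\![G\in B]\!]\ne0$, then there are a plain condition $p$ and a rational $\delta>0$ such that $p$ forces $\mu(B)>\delta$.
\end{claim}

\begin{proof}
Choose $p_0$ and a rational $\delta_0>0$ such that $p_0$ forces $\mu(B)>\delta_0$. Let $J=\dom a^{p_0}$. Let $\tau$ be a twist supported in $J$ that sends each table of $a^{p_0}$ outside the $h$-blocks to $\mathbf 1$.

The set $Q_\zeta^J=\{q\in Q_\zeta:J\cap\zeta\subseteq\dom a^q\}$ is open in $Q_\zeta$. Writing $\tau$ also for $\tau\rest\zeta$, define a permutation of $Q_\zeta^J$ by
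\[
\tau q=\big(\tau a^q,\ \{(\varphi,\tau'\tau^{-1}):(\varphi,\tau')\in w^q\},\ \eps^q\big).
\]
These permutations commute with restrictions.

By induction on $\zeta$, this permutation is an automorphism of $Q_\zeta^J$, and it carries a generic filter with network $\n$ to one with network $\tau\n$. Only clause (e) of Definition \ref{Q} has to be checked. The variable $v$ in that clause is outside $J$, so its table is unchanged. The cost of the rule $(\varphi,\tau'\tau^{-1})$ for $\tau\n$ equals the cost of $(\varphi,\tau')$ for $\n$. So the induction hypothesis for $Q_v^J$ shows that the clause is preserved in both directions.

The condition $p=\tau p_0$ is plain. Every generic network below $p$ has the form $\tau\n$, with $\n$ generic below $p_0$. By Fact \ref{net}(1), $\mu_{\tau\n}\ge b\,\mu_\n$ for a rational $b>0$ that depends only on $a^{p_0}$. So $p$ forces $\mu(B)>b\delta_0$.
\end{proof}

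\begin{lemma}\label{ccc}
$P$ satisfies the c.c.c.\ and is a complete subalgebra of $\mathbb A$.
\end{lemma}

\begin{proof}
Suppose that the values $[\![G\in B_\xi]\!]$, $\xi<\omega_1$, are nonzero and pairwise disjoint. Then $Q$ forces $\mu(B_\xi\cap B_{\xi'})=0$ whenever $\xi\ne\xi'$. Choose $p_\xi$ and $\delta_\xi$ by Claim \ref{plain}. Let $s_\xi$ be the finite set of blocks that meet $\dom a^{p_\xi}$, or to which a cost function occurring in $w^{p_\xi}$ is attached.

After thinning out, all $\delta_\xi$ equal some $\delta$, and the $s_\xi$ form a $\Delta$-system with root $s$. Since the conditions are plain, there are only countably many possibilities for the restriction of $a^{p_\xi}$ to the blocks in $s$. So we may assume that this restriction does not depend on $\xi$.

Take a finite set $F$ of more than $1/\delta$ of the remaining indices, and let
\[
q=\Big(\bigcup_{\xi\in F}a^{p_\xi},\ \bigcup_{\xi\in F}w^{p_\xi},\ \min_{\xi\in F}\eps^{p_\xi}\Big).
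\]
This is a plain condition. Let $\xi\in F$ and $v\in\dom a^q\setminus\dom a^{p_\xi}$. The block of $v$ is not in $s_\xi$, so the rules of kinds (iii) and (iv) in $w^{p_\xi}$ give cost $0$ at $v$. The twists in $w^{p_\xi}$ are trivial at $v$, so the other rules also give cost $0$, by Fact \ref{cheap}(1). Hence $q\le p_\xi$, with all $\eps_v=0$.

So $q$ forces that there are more than $1/\delta$ sets of measure greater than $\delta$ with pairwise null intersections. This is impossible.

Finally, in a c.c.c.\ $\sigma$-subalgebra every set has a countable subset whose join bounds the whole set. So $P$ is closed under all joins of $\mathbb A$.
\end{proof}

\begin{theorem}\label{final}
Under Hypothesis \ref{hyp}, the c.c.c.\ algebra $P$ forces
\[
\fp=\fd=\non(\cN)=\kappa,\qquad\cov(\cN)=\cov(\cE)=\lambda,\qquad2^{\aleph_0}=\chi .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{ccc}, an $\mathbb A$-generic filter induces a $P$-generic filter. The resulting extension is $\V[G]$, and it has the same cardinals and cofinalities as $\V$.

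By the definition of $P$, each $P$-name for a real is equivalent to $f(G)$ for a function $f\in\V$ on $X_E$. So any family of $\theta$ reals in $\V[G]$ is given by a family in $\V$ of $\theta$ such functions. Each of them depends on countably many variables, hence on $E_i$ for some $i<\kappa$. We use throughout that $G$ belongs to every set of $\mu$-measure one coded in $\V[H]$.

\smallskip
\noindent\emph{$\cov(\cN)\le\lambda$.} By Lemma \ref{cover}, the null sets $N[C_{\alpha,i}(G)]$, for $\alpha<\lambda$ and $i<\kappa$, cover the reals of $\V[G]$. This family belongs to $\V[G]$.

\smallskip
\noindent\emph{$\cov(\cN)\ge\lambda$.} Consider null sets $N[f_\xi(G)]$ for $\xi<\theta<\lambda$, where $\langle f_\xi:\xi<\theta\rangle\in\V$. The $f_\xi$ depend on a set $U\in\V$ of fewer than $\lambda$ variables. The set $\bigcup_{v\in U}\cl(v)$ has size less than $\kappa$ if $|U|<\kappa$, and size $|U|$ otherwise. In both cases its size is less than $\lambda$.

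So for some $\alpha<\lambda$ this set meets no block $C_{\alpha,i}$. It also meets $R_\gamma$ for only boundedly many $\gamma<\chi$. Hence $U\subseteq A_\beta$ for any sufficiently large $\beta$ with $c(\beta)=\alpha$. By Lemma \ref{tame},
\[
\mu\rest A_\beta^+\ll(\mu\rest A_\beta)\times\Leb .
\]
By Fubini's theorem, $\mu[r_\beta\in N[f_\xi]]=0$ for every $\xi$. So $r_\beta(G)$ avoids all the given null sets.

\smallskip
\noindent\emph{$\fd\le\kappa$.} Let $f:X_{E_i}\to\omega^\omega$ be in $\V$. By Fact \ref{basic}(4), $\sum_k\mu[f(k)>h_i(k)]<\infty$. By the Borel--Cantelli lemma, $f(G)\le^*h_i(G)$. So $\{h_i(G):i<\kappa\}$ is a dominating family.

\smallskip
\noindent\emph{$\non(\cN)\le\kappa$.} If $f$ depends on $E_i$, then under $\mu$ the block $r_i$ has law $\Leb$ and is independent of $f$. So $r_i(G)\notin N[f(G)]$. Hence $\{r_i(G):i<\kappa\}$ is not null.

\smallskip
\noindent\emph{$\fp\ge\kappa$.} Take a family in $\V[G]$ of fewer than $\kappa$ subsets of $\omega$, all of whose finite intersections are infinite. Choose $P$-names for its members such that this property is forced by every condition. Represent the names by a set $\Phi\in\V$ of functions. As $\kappa$ is regular, these all depend on one $E_i$.

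By the choice of the names, each finite intersection of members of $\Phi$ is $\mu$-almost surely infinite. Put $g=g_{\Phi,i}$. For $f\in\Phi$, Fact \ref{basic}(4) gives $\sum_k\mu[g(k)\notin f\setminus k]<\infty$. So $g(G)(k)\in f(G)\setminus k$ for almost all $k$. The range of $g(G)$ is therefore an infinite pseudo-intersection of the family.

\smallskip
The ZFC inequalities $\fp\le\add(\cM)\le\min\{\fd,\non(\cN)\}$ (see \cite{Bl10}) now give $\fp=\fd=\non(\cN)=\kappa$. By \eqref{covE}, $\cov(\cE)=\lambda$. Finally, the reals $r_\beta(G)$, $\beta<\chi$, are distinct, and there are only $\chi^{\aleph_0}=\chi$ functions $f$ in $\V$. So $2^{\aleph_0}=\chi$.
\end{proof}

This proves Theorem \ref{B}. For Theorem \ref{A}, start with GCH and take $\kappa=\aleph_{n+1}$, $\lambda=\aleph_\omega$ and $\chi=\aleph_{\omega+1}$. By Bell's theorem \cite{Be81}, $\fp>\aleph_n$ is equivalent to $\mathrm{MA}_{\aleph_n}(\sigma\text{-centered})$.

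\end{document}
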